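\documentclass[a4paper,12pt]{amsart}
\usepackage{times}
\usepackage{amssymb,url}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[Products of one-forms and the Fano surface]{Products of one-forms and the Fano surface of a cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a smooth projective surface $S$ of irregularity five is the Fano surface of lines on a smooth cubic threefold if and only if $\Lambda^2H^0(\Omega_S^1)\to H^0(K_S)$ is an isomorphism and $K_S$ is divisible by three.
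This is a special case of a conjecture of Debarre.
It implies that every complex surface diffeomorphic to a Fano surface is itself a Fano surface.
We also determine the least Euler number of a compact complex surface with fundamental group $\Z^{2g}$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with irregular complex surfaces all of whose holomorphic two-forms are sums of products of one-forms.
The survey \cite{geography} describes what is known about irregular surfaces and lists open problems.

For a smooth projective surface $S$, we write $q=h^0(\Omega^1_S)$ and $p_g=h^0(K_S)$, and we consider the wedge product
\[
\psi_S:\Lambda^2H^0(S,\Omega^1_S)\longrightarrow H^0(S,K_S).
\]
By a Fano surface we always mean the surface of lines on a smooth cubic threefold.

\subsection{A characterization of Fano surfaces}
The map $\psi_S$ is an isomorphism for the symmetric square of a smooth curve.
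By Clemens--Griffiths \cite{clemens-griffiths}, it is also an isomorphism for Fano surfaces, which have $q=5$, $p_g=10$ and $K^2=45$.
The following is attributed to Debarre, see \cite{geography}.

\begin{conjecture}\label{conj:debarre}
Let $S$ be a minimal surface with $q\geq 3$ such that $\psi_S$ is an isomorphism.
Then $S$ is the symmetric square of a curve or a Fano surface.
\end{conjecture}

For $q=3$, this follows from the classification of surfaces with $p_g=q=3$ by Hacon--Pardini \cite{hacon-pardini} and Pirola \cite{pirola2}.
We treat $q=5$, where the exceptional example occurs.
The canonical class of a Fano surface is three times the class of the curve of lines meeting a given line.
Our main result says that this divisibility is enough to recognize it.

\begin{theorem}\label{thm:Fano}
Let $S$ be a smooth projective surface with $q=5$ such that $\psi_S$ is an isomorphism.
Suppose that $c_1(S)$ is divisible by three in $H^2(S,\Z)$.
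Then $S$ is isomorphic to the Fano surface of a smooth cubic threefold.
\end{theorem}

The closest earlier results characterize Fano surfaces by the way in which they lie in an abelian variety.
Casalaina-Martin--Popa--Schreieder \cite{cmps} start from a principally polarized abelian fivefold and a generic vanishing condition on the ideal sheaf.
Kr\"amer--Lehn--Maculan \cite{klm} assume that the Tannaka group of the surface is $E_6$.
For symmetric squares, Mendes Lopes--Pardini--Pirola \cite{mlpp} assume the existence of a curve of arithmetic genus $q$ and positive self-intersection.
In Theorem \ref{thm:Fano} we are given neither a polarization on the Albanese variety nor a special curve.
Most of the proof consists in constructing a principal polarization, after which \cite{cmps} can be applied.

We do not prove Conjecture \ref{conj:debarre} in full, even for $q=5$: our method says nothing when the canonical class is primitive.

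\subsection{Complex structures on the Fano surface}
The hypotheses of Theorem \ref{thm:Fano} can be checked on the underlying smooth manifold.
This determines all complex structures on it.

\begin{corollary}\label{cor:diffeo}
A complex surface which is diffeomorphic to a Fano surface is isomorphic to the Fano surface of some smooth cubic threefold.
\end{corollary}

In particular, any two of these complex structures are deformation equivalent, and Fano surfaces fill a connected component of the moduli space of surfaces of general type.

\subsection{Spin surfaces and abelian fundamental groups}
Divisibility of the canonical class by two has a different effect.

\begin{theorem}\label{thm:spin}
Let $S$ be a smooth projective surface such that $\psi_S$ is surjective.
If $c_1(S)$ is divisible by two in $H^2(S,\Z)$, then $K_S^2\geq 8\chi(\OO_S)$.
That is, $S$ has non-negative signature.
\end{theorem}

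Products of two curves show that the bound is sharp.
The surfaces listed in Conjecture \ref{conj:debarre} all have negative signature, and in that range we obtain the following.

\begin{corollary}\label{cor:primitive}
Conjecture \ref{conj:debarre} holds for surfaces with $q=5$ and negative signature whose first Chern class is divisible by an integer greater than one.
\end{corollary}

The symmetric square of a curve of genus $g$ has fundamental group $\Z^{2g}$ and Euler number $(g-1)(2g-3)$.
For even $g$, Kirk--Livingston \cite{kirk-livingston} found closed oriented four-manifolds with the same group whose Euler number is smaller by one.
Baldridge--Kirk \cite{baldridge-kirk} showed that the symmetric square is a minimizer among symplectic four-manifolds if $g\not\equiv 2 \bmod 4$, and left the remaining values open.
Theorem \ref{thm:spin} settles the corresponding question for complex surfaces.

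\begin{corollary}\label{cor:euler}
For $g\geq 3$, the least Euler number of a compact complex surface with fundamental group $\Z^{2g}$ is $(g-1)(2g-3)$.
\end{corollary}

\subsection{Method of proofs}
Write $K_S=3C$.
We study the line bundles $\OO_S(2C)\otimes\alpha$ with $\alpha\in \Pic^0(S)$.
For general $\alpha$, their sections are annihilated by $H^1(\OO_S)$, as in the work of Green--Lazarsfeld \cite{green-lazarsfeld}.
The surjectivity of $\psi_S$ then gives $h^2=0$.
The injectivity of $\psi_S$ gives $h^0=1$, by means of a lower bound for the number of sections of a tensor product (Proposition \ref{prop:count}).
We thus obtain a divisor on $S\times \Pic^0(S)$, and we show that its fibers over $S$ are translates of a theta divisor.
The last step follows the Fourier--Mukai approach of Pareschi--Popa \cite{pareschi-popa}; a similar use of the Chern character appears in \cite{meng-popa}.

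\subsection{Conventions}
All varieties are defined over $\C$, and surfaces are smooth and connected.
They are projective, except where we speak of complex or K\"ahler surfaces.
The Albanese map of $S$ is $a:S\to A$, and $\hat A=\Pic^0(A)=\Pic^0(S)$.
For a line bundle $L$ on $S$ and $\alpha\in\hat A$, we put $L_\alpha:=L\otimes\alpha$.

We write $V:=H^1(S,\OO_S)$.
By Hodge theory, the cup product $\Lambda^2V\to H^2(S,\OO_S)$ is the complex conjugate of $\psi_S$.
It is therefore injective (resp.\ surjective) if and only if $\psi_S$ is.
Both properties are birational invariants.

\section{Continuously effective line bundles}\label{sec:continuous}

We call a line bundle $L$ on $S$ continuously effective if $H^0(L_\alpha)\neq 0$ for all $\alpha\in \hat A$.
Let $r(L)$ be the minimum of $h^0(L_\alpha)$; this is the continuous rank of \cite{barja}.
It is attained on a dense open subset $U\subseteq\hat A$.

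Cup product with $v\in V=T_{\hat A,\alpha}$ is the obstruction to extending a section of $L_\alpha$ to first order in the direction $v$, see \cite{green-lazarsfeld}.
On an open set where $h^0$ is constant, all sections extend.
Hence,
\begin{align}\label{eq:cup}
s\cup v=0\in H^1(L_\alpha)\quad \text{for all }\alpha\in U,\ s\in H^0(L_\alpha),\ v\in V .
\end{align}

\begin{lemma}\label{lem:h2}
If $\psi_S$ is surjective and $L$ is continuously effective, then $H^2(L_\alpha)=0$ for all $\alpha\in U$.
\end{lemma}

\begin{proof}
Let $s\in H^0(L_\alpha)$ be nonzero.
The cokernel of $s:\OO_S\to L_\alpha$ is supported in dimension at most one, so $H^2(\OO_S)\to H^2(L_\alpha)$ is onto.
Therefore $H^2(L_\alpha)$ is spanned by the classes $s\cup v\cup v'$ with $v,v'\in V$.
These vanish by (\ref{eq:cup}).
\end{proof}

\begin{lemma}\label{lem:moving}
Let $L$ be continuously effective.
There are a birational morphism of surfaces $\mu:S'\to S$ and an effective divisor $E$ on $S'$ such that $M:=\mu^\ast L(-E)$ has the following properties:
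\begin{enumerate}
\item $H^0(S',M_\alpha)=H^0(S,L_\alpha)$ for all $\alpha\in U$;
\item for any given point $x\in S'$, a general section of $M_\alpha$, with $\alpha\in U$ general, does not vanish at $x$.
\end{enumerate}
In particular, (\ref{eq:cup}) holds for $M$.
\end{lemma}

\begin{proof}
Let $\mathfrak b\subseteq\OO_S$ be the sum of the base ideals of the linear series $|L_\alpha|$ with $\alpha\in U$.
Choose $\mu$ such that $\mathfrak b\cdot\OO_{S'}=\OO_{S'}(-E)$.
Then (1) holds, and each $x\in S'$ lies outside the base locus of $|M_\alpha|$ for some $\alpha\in U$.
This implies (2), since the spaces $H^0(M_\alpha)$ form a vector bundle over $U$.
\end{proof}

We refer to $M$ as the moving part of $L$.
The next result is where the injectivity of $\psi_S$ enters.
Its first assertion is in the spirit of Ran's bound for intersection numbers of non-degenerate subvarieties \cite{ran}.

\begin{proposition}\label{prop:count}
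Let $S$ be a surface with $q\geq 2$ such that $\psi_S$ is injective.
Let $L_1$ and $L_2$ be line bundles for which the cup products $H^0(L_i)\otimes V\to H^1(L_i)$ vanish.
Let $t_i\in H^0(L_i)$ be nonzero sections whose common zero scheme $\Gamma$ is finite.
\begin{enumerate}
\item We have $L_1\cdot L_2\geq \binom q2$.
\item If there are sections $s_i\in H^0(L_i)$, $i=1,2$, which vanish nowhere on $\Gamma$, then
\[
h^0(L_1\otimes L_2)\geq 3q+2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D_i$ be the divisor of $t_i$ and put $W_i:=H^0(L_i|_{D_i})$.
The sequence
\begin{align}\label{eq:Di}
0\longrightarrow \OO_S\longrightarrow L_i\longrightarrow L_i|_{D_i}\longrightarrow 0
\end{align}
has a coboundary map $\delta_i:W_i\to V$, which is surjective because $t_i\cup V=0$.
Since $\Gamma$ is finite, we also have an exact sequence
\begin{align}\label{eq:Gamma}
0\longrightarrow L_1|_{D_1}\longrightarrow (L_1\otimes L_2)|_{D_1}\longrightarrow (L_1\otimes L_2)|_{\Gamma}\longrightarrow 0 .
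\end{align}
Composing its coboundary map with that of (\ref{eq:Di}) for $i=1$, we get
\[
\lambda:H^0\left((L_1\otimes L_2)|_\Gamma\right)\longrightarrow H^1(L_1|_{D_1})\longrightarrow H^2(\OO_S).
\]
Multiplication by $w_1\in W_1$ maps the restriction to $D_1$ of (\ref{eq:Di}) for $i=2$ to (\ref{eq:Gamma}).
The first arrow thus sends $w_1w_2$ to $w_1\cup\delta_2(w_2)$.
The second arrow commutes with cup product by elements of $V$.
With suitable sign conventions,
\begin{align}\label{eq:lambda}
\lambda(w_1w_2)=\delta_1(w_1)\wedge\delta_2(w_2)\in \Lambda^2V\subseteq H^2(\OO_S)
\end{align}
for all $w_i\in W_i$.
The image of $\lambda$ therefore contains $\Lambda^2V$.
Since $\Gamma$ has length $L_1\cdot L_2$, this proves (1).

For (2), let $I$ be the image of the restriction map
\[
\rho:H^0(L_1\otimes L_2)\longrightarrow H^0\left((L_1\otimes L_2)|_\Gamma\right).
\]
We bound $\ker(\rho)$ and $I$ separately.

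\textbf{Step 1.} The kernel of $\rho$ has dimension at least $q+3$.

\begin{proof}
By (1), $\Gamma$ is nonempty, so $s_i$ and $t_i$ are linearly independent.
Consider the Koszul sequence
\[
0\longrightarrow\OO_S\longrightarrow L_1\oplus L_2\longrightarrow \mathcal I_\Gamma\otimes L_1\otimes L_2\longrightarrow 0 .
\]
The induced map $V\to H^1(L_1)\oplus H^1(L_2)$ is zero, and so
\[
\dim\ker(\rho)=h^0(L_1)+h^0(L_2)-1+q\geq q+3 . \qedhere
\]
\end{proof}

\textbf{Step 2.} The space $I$ contains $s_1w_2$ and $w_1s_2$ for all $w_i\in W_i$.

\begin{proof}
The product $s_1w_2$ is a section of $(L_1\otimes L_2)|_{D_2}$.
The obstruction to lifting it to $S$ is $s_1\cup\delta_2(w_2)\in H^1(L_1)$, which vanishes by assumption.
The other case is symmetric.
\end{proof}

Choose linear sections $\sigma_i:V\to W_i$ of $\delta_i$.
By step 2, there is a linear map
\[
V\oplus V\longrightarrow I/\C s_1s_2,\qquad (v_1,v_2)\longmapsto \sigma_1(v_1)s_2-s_1\sigma_2(v_2).
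\]
Let $X$ be its kernel, with projections $p_1,p_2:X\to V$.

\textbf{Step 3.} We have $\dim X\leq 2$.

\begin{proof}
For $x\in X$ there is a scalar $c$ such that the elements
\[
w_1:=\sigma_1(p_1x)-cs_1\in W_1\quad\text{and}\quad w_2:=\sigma_2(p_2x)\in W_2
\]
satisfy $w_1/s_1=w_2/s_2$ in $H^0(\OO_\Gamma)$.
Note that $\delta_i(w_i)=p_ix$, because $\delta_i(s_i)=0$.

If $p_1x=0$, then $w_2=-cs_2$ on $\Gamma$.
By (\ref{eq:lambda}), this gives $V\wedge p_2x=0$, hence $x=0$.
If $p_2x=0$, then $w_1=0$ on $\Gamma$, and again $x=0$.
Thus $p_1$ and $p_2$ are injective.

Let $x'\in X$ be a second element, with associated $w_1'$ and $w_2'$.
Then $w_1w_2'=w_1'w_2$ on $\Gamma$, and (\ref{eq:lambda}) yields
\begin{align}\label{eq:symmetric}
p_1x\wedge p_2x'=p_1x'\wedge p_2x\quad\text{in }\Lambda^2V .
\end{align}
Wedging with $p_1x$, we find that $p_1x\wedge p_2x$ is annihilated in $\Lambda^3V$ by all of $p_1(X)$.

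Suppose that $\dim X\geq 3$.
Then $p_1x\wedge p_2x=0$ for all $x$, so $p_2$ is a nonzero scalar multiple of $p_1$.
Now (\ref{eq:symmetric}) says that $p_1x\wedge p_1x'=0$ for all $x$ and $x'$, which contradicts the injectivity of $p_1$.
\end{proof}

Since $s_1s_2$ is nonzero in $I$, step 3 gives $\dim I\geq 2q-1$.
Together with step 1, this proves Proposition \ref{prop:count}.
\end{proof}

\begin{remark}
The bound in (2) is attained by two general translates of a line bundle of type $(1,2)$ on a simple abelian surface.
\end{remark}

\section{Moving curves}\label{sec:curves}

In this section and the next, $S$ is as in Theorem \ref{thm:Fano}.
Thus $p_g=10$ and $\chi(\OO_S)=6$.
Since $\psi_S$ is injective, $a$ is generically finite onto its image, and $S$ does not map onto a curve of genus at least two.

By the Lefschetz theorem on $(1,1)$-classes and the divisibility of $\Pic^0(S)$, there is a divisor $C$ with $K_S\sim 3C$.
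In particular, $S$ contains no $(-1)$-curve.
Pardini's Severi inequality \cite{pardini} states that a minimal surface with generically finite Albanese map satisfies $K^2\geq 4\chi(\OO)$.
So $K_S^2\geq 24$, the surface $S$ is of general type, and $C$ is nef and big.
For an upper bound we use the following result \cite{causin-pirola}, see also \cite{cmp}.

\begin{theorem}[Causin--Pirola]\label{thm:CP}
A surface of general type with $q=5$ which does not map onto a curve of genus at least two satisfies $h^{1,1}\geq 17$.
\end{theorem}

Noether's formula now gives $K_S^2=70-h^{1,1}\leq 53$.
Hence,
\begin{align}\label{eq:n}
n:=C^2\in\{3,4,5\} .
\end{align}

\begin{lemma}\label{lem:curves}
Let $Y$ be a general member of an irreducible $k$-dimensional family of distinct integral curves on $S$, where $k\geq 1$.
Put $c:=C\cdot Y$.
\begin{enumerate}
\item We have $c\geq 3$.
\item If $k=2$, then $Y^2\geq 3$. If $k\geq 3$, then $Y^2\geq 2k$.
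\item If $c\leq 2n-3$, then $k<3c/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y$ moves, $Y^2\geq 0$.
The Hodge index theorem and the adjunction formula give
\begin{align}\label{eq:hodge}
c>0,\qquad nY^2\leq c^2,\qquad Y^2\equiv c \bmod 2 .
\end{align}
This rules out $c=1$.
If $c=2$, then $Y^2=0$, and $Y$ is a general fiber of a fibration $S\to B$ into curves of genus four.
We have $5=q\leq g(B)+g(Y)$ and $g(B)\leq 1$, so equality holds.
By \cite{beauville}, equality implies that $S$ is birational to $B\times Y$.
Then $S$ maps onto $Y$, which is impossible.
This proves (1).

Let $k\geq 2$ and let $\nu:\widetilde Y\to S$ be the normalization of $Y$, of genus $g$.
Let $N$ be the normal sheaf of $\nu$ modulo torsion.
Since $Y$ is general in its family, $h^0(N)\geq k$ by a lemma of Arbarello--Cornalba \cite[Ch.\ XXI, \S 9]{acg}.
The line bundle $K_{\widetilde Y}\otimes N^{-1}$ is $\nu^\ast K_S$ twisted by the ramification divisor of $\nu$.
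It is effective, so $N$ is special.
By Clifford's theorem and adjunction, $d:=\deg N$ satisfies
\[
2k-2\leq d\leq 2g-2-3c\leq Y^2 .
\]
In particular, $Y^2>0$, and $g>k+3$ by (1).

We claim that $\widetilde Y$ is not hyperelliptic.
By Pirola \cite{pirola}, hyperelliptic curves in an abelian variety are rigid up to translation.
If the claim fails, there is therefore a subvariety $T\subseteq A$ of dimension at least two with $a(Y)+T\subseteq a(S)$.
Then $y+T=a(S)$ for all $y\in a(Y)$, so $a(S)$ is invariant under translation by $a(Y)-a(Y)$.
As $Y^2>0$, no nonconstant morphism on $S$ contracts $Y$, and so $a(Y)-a(Y)$ generates $A$.
This is absurd, which proves the claim.

For $k=2$, the claim gives $d\geq 3$.
Suppose that $k\geq 3$ and $d\leq 2k-1$, and consider the map $\widetilde Y\to\CP^{k-1}$ given by $k$ independent sections of $N$.
If it is birational onto its image, Castelnuovo's bound gives $g\leq k+3$.
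Otherwise it is a double cover of a rational normal curve.
Both cases have been excluded, so (2) holds.

We deduce (3) from (1), (2), (\ref{eq:n}) and (\ref{eq:hodge}).
For $k=1$, we have $3c/n\geq 9/5$.
For $k=2$, we have $c^2\geq 3n$, hence $(3c/n)^2\geq 27/5>4$.
For $k=3$, we have $c^2\geq 6n$, hence $(3c/n)^2\geq 54/5>9$.
For $k\geq 4$, the inequalities $2kn\leq c^2\leq(2n-3)^2$ force $(k,n,c)=(4,5,7)$, and then $3c/n=21/5$.
\end{proof}

\section{Proof of Theorem \ref{thm:Fano}}\label{sec:proof}

We put $L:=\OO_S(2C)$.
Riemann--Roch, Serre duality and Kawamata--Viehweg vanishing give
\begin{align}\label{eq:RR}
\chi(L)=6-n,\qquad h^2(L_\alpha)=h^0(\OO_S(C)\otimes\alpha^{-1}),\qquad h^0(L^{2}\otimes\alpha)=6+2n
\end{align}
for all $\alpha\in\hat A$.

\begin{proposition}\label{prop:rank}
We have $n=5$, and for general $\alpha\in\hat A$,
\[
h^0(L_\alpha)=1,\qquad h^1(L_\alpha)=h^2(L_\alpha)=0 .
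\]
Moreover, the locus where $H^2(L_\alpha)\neq 0$ has dimension at most two.
\end{proposition}

\begin{proof}
Since $\chi(L)>0$, the irreducible variety $\hat A$ is the union of the two closed subsets on which $h^0(L_\alpha)$ and $h^2(L_\alpha)$ are nonzero.
So $L$ or $\OO_S(C)$ is continuously effective, and in either case $L$ is.
By Lemma \ref{lem:h2}, $h^2(L_\alpha)=0$ for general $\alpha$, and hence $r:=r(L)\geq 6-n$.
The first assertion thus follows once we show $r=1$.

Suppose that $r\geq 2$.
Let $M$ be the moving part of $L$, on $\mu:S'\to S$.

\textbf{Step 1.} For general $\alpha$, a general member of $|M_\alpha|$ is integral.

\begin{proof}
The members of $|M_\alpha|$ with $\alpha\in U$ form an irreducible family of dimension $4+r\geq 6$.
After a generically finite base change and shrinking, we can write them as $\sum m_iY_i$, where each $Y_i$ varies in an irreducible family of integral curves of some dimension $k_i$.
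Then $\sum k_i\geq 6$.
By Lemma \ref{lem:moving}(2), each $k_i$ is positive.
In particular, no $Y_i$ is $\mu$-exceptional, and Lemma \ref{lem:curves} applies to the curves $\mu(Y_i)$.

The numbers $c_i:=C\cdot\mu(Y_i)$ satisfy $c_i\geq 3$ and $\sum m_ic_i\leq C\cdot L=2n$.
If $\sum m_i\geq 2$, it follows that $c_i\leq 2n-3$ for all $i$.
Then $\sum k_i<\frac3n\sum c_i\leq 6$, a contradiction.
\end{proof}

\textbf{Step 2.} For general $\alpha_1,\alpha_2$, we have $h^0(M_{\alpha_1}\otimes M_{\alpha_2})\geq 17$.

\begin{proof}
The triples $(\alpha,t,s)$ with $\alpha\in U$ and $t,s\in H^0(M_\alpha)$ form an irreducible variety.
By step 1 and $r\geq 2$, the set $\{t=s=0\}$ is finite for a general triple.
Take a general pair of triples $(\alpha_i,t_i,s_i)$.
By Lemma \ref{lem:moving}(2), $t_2$ does not vanish identically on the curve $\{t_1=0\}$, and it has no zero on $\{t_1=s_1=0\}$.
By symmetry, $t_1$ has no zero on $\{t_2=s_2=0\}$.
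So $\Gamma=\{t_1=t_2=0\}$ is finite, and $s_1$ and $s_2$ vanish nowhere on it.
Proposition \ref{prop:count}(2), applied on $S'$, gives the claim.
\end{proof}

On the other hand, $h^0(M_{\alpha_1}\otimes M_{\alpha_2})\leq 6+2n\leq 16$ by (\ref{eq:RR}).
This contradiction shows $r=1$.

It remains to bound the locus where $\OO_S(C)\otimes\alpha^{-1}$ is effective.
Consider an irreducible family of effective divisors which are numerically equivalent to $C$.
Since $C^2=5$, Lemma \ref{lem:curves}(1) shows that at most one component $Y$ of its general member moves.
We have $C\cdot Y\leq 5$, hence $Y^2\leq 5$ by (\ref{eq:hodge}).
By Lemma \ref{lem:curves}(2), the family has dimension at most two.
\end{proof}

Let $\mathcal P$ be the normalized Poincar\'e bundle on $A\times\hat A$, and let $\mathcal P_S$ be its pullback to $S\times\hat A$.
Let $\Phi:D^b(A)\to D^b(\hat A)$ be the Fourier--Mukai transform.
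We consider the complex
\[
G:=\Phi(Ra_\ast L)=R\pr_{2\ast}(\pr_1^\ast L\otimes\mathcal P_S),
\]
with cohomology sheaves $G^0$, $G^1$ and $G^2$.
Locally, $G$ is a complex of free modules in degrees $0$, $1$ and $2$, so $G^0$ is reflexive.
By Proposition \ref{prop:rank}, $G^0$ has rank one, $G^1$ is torsion and $G^2$ is supported in codimension at least three.
Hence $G^0=H^{-1}$ for a line bundle $H$ on $\hat A$, and
\begin{align}\label{eq:c1}
c_1(G)=-c_1(H)-[B],
\end{align}
where $B$ is the effective divisor associated with $G^1$.

\begin{proposition}\label{prop:principal}
The line bundle $H$ defines a principal polarization, and $B=0$.
If we use $H$ to identify $\hat A$ with $A$, and write $H=\OO_A(\Theta)$, then $L\cong a^\ast\OO_A(\Theta)$.
Moreover, the restriction map $\OO_A(\Theta)\to Ra_\ast L$ induces an isomorphism $\Phi(\OO_A(\Theta))\cong G^0$.
\end{proposition}

\begin{proof}
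The identity $G^0=H^{-1}$ gives a nonzero section
\[
\sigma\in H^0(S\times\hat A,\ \pr_1^\ast L\otimes\mathcal P_S\otimes\pr_2^\ast H).
\]
For general $x\in S$, its restriction to $x\times \hat A$ is a nonzero section $\sigma_x$ of $H\otimes\mathcal P_{a(x)}$.
Let $\phi:\hat A\to A$ be the homomorphism $y\mapsto t_y^\ast H\otimes H^{-1}$.

\textbf{Step 1.} The line bundle $H$ is ample.

\begin{proof}
Let $T$ be the identity component of $\ker(\phi)$.
For general $x$, the line bundle $H\otimes\mathcal P_{a(x)}$ is effective.
It is therefore the pullback of an ample line bundle on $\hat A/T$, and so trivial on $T$.
This means that the composition $S\to A\to\Pic^0(T)$ is constant.
Since $a(S)$ generates $A$, we get $T=0$.
\end{proof}

Let $\eta\in H^2(A,\Q)$ be the class with $\phi^\ast\eta=c_1(H)$.

\textbf{Step 2.} We have $C\cdot a^\ast\eta\geq 10$, with equality if and only if $B=0$.

\begin{proof}
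For $m>0$, the Fourier--Mukai transform of $H^m$ is a vector bundle on $A$ with Chern character $m^5\chi(H)e^{-\eta/m}$, see \cite[Prop.\ 3.11]{mukai}.
We compute the Euler characteristic of $\pr_1^\ast L\otimes\mathcal P_S\otimes\pr_2^\ast H^m$ by pushing forward to either factor.
Since $\chi(L)=1$ and $c_1(L)-K_S/2=C/2$, this gives
\begin{align}\label{eq:hilbert}
\chi(G\otimes H^m)=\chi(H)\left(m^5-\frac{C\cdot a^\ast\eta}{2}\,m^4+\frac{(a^\ast\eta)^2}{2}\,m^3\right).
\end{align}
Comparing the coefficients of $m^4$ and using (\ref{eq:c1}), we find
\[
\chi(H)\cdot\frac{C\cdot a^\ast\eta}2=\frac{(H+B)\cdot H^4}{4!}=5\chi(H)+\frac{B\cdot H^4}{4!} .
\]
As $H$ is ample, the claim follows.
\end{proof}

Consider $\widetilde S:=S\times_A\hat A$, with projections $\pi:\widetilde S\to S$ and $b:\widetilde S\to\hat A$.
This is an \'etale cover of $S$ with group $\ker(\phi)$.
It is connected because $a$ is surjective on $H_1(-,\Z)$.
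We put
\[
N:=\pi^\ast L\otimes b^\ast H^{-1},\qquad f:\widetilde S\times\hat A\longrightarrow\hat A,\quad f(x,\alpha):=b(x)+\alpha .
\]
The pullback of $\mathcal P_S$ to $\widetilde S\times\hat A$ is $f^\ast H\otimes\pr_1^\ast b^\ast H^{-1}\otimes\pr_2^\ast H^{-1}$.
So $\sigma$ pulls back to a section of $\pr_1^\ast N\otimes f^\ast H$.
Since $(\pr_1,f)$ is an automorphism of $\widetilde S\times\hat A$, we may regard this section as a nonzero element
\[
\widetilde\sigma\in H^0(\widetilde S,N)\otimes H^0(\hat A,H).
\]

\textbf{Step 3.} We have $B=0$, and $N$ is trivial.

\begin{proof}
As $\widetilde\sigma\neq0$, there is an effective divisor $E\in|N|$.
Since $C$ is nef, step 2 yields
\[
0\leq E\cdot\pi^\ast C=\deg(\pi)\cdot(10-C\cdot a^\ast\eta)\leq 0 .
\]
Hence $B=0$ and $E\cdot K_{\widetilde S}=0$.
The surface $\widetilde S$ is minimal of general type, so all components of $E$ are $(-2)$-curves.
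These are contracted by $b$, and therefore
\[
E^2=E\cdot(2\pi^\ast C-b^\ast H)=0 .
\]
By the Hodge index theorem, $E=0$.
\end{proof}

By step 3, $\widetilde\sigma=f^\ast\tau$ for a section $\tau$ of $H$.
Let $\Theta$ be the divisor of $\tau$.
For $x\in\widetilde S$, the divisor of $\sigma_{\pi(x)}$ is $\Theta-b(x)$.
This depends only on $\pi(x)$, so $\Theta$ is invariant under $\ker(\phi)$.
The line $\C\tau\subseteq H^0(H)$ is thus preserved by the theta group of $H$.
Since that group acts irreducibly \cite[Ch.\ 6]{birkenhake-lange}, we conclude that $h^0(H)=1$.

It follows that $\phi$ and $\pi$ are isomorphisms, and the triviality of $N$ means that $L\cong a^\ast\OO_A(\Theta)$.
Finally, $\Phi(\OO_A(\Theta))\otimes H$ is the trivial line bundle, generated by the pullback of $\tau$ under the addition map $A\times A\to A$.
This generator restricts to $\sigma$, which generates $G^0\otimes H$.
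This finishes the proof of Proposition \ref{prop:principal}.
\end{proof}

A coherent sheaf $\mathcal F$ on $A$ is a GV-sheaf if, for each $i$, the set of $\alpha\in\hat A$ with $H^i(\mathcal F\otimes\alpha)\neq 0$ has codimension at least $i$.
A two-dimensional subvariety $Z\subseteq A$ is geometrically non-degenerate if no nonzero decomposable holomorphic two-form of $A$ vanishes on it.
We use the following case of the main result of \cite{cmps}.

\begin{theorem}[Casalaina-Martin--Popa--Schreieder]\label{thm:cmps}
Let $(A,\Theta)$ be an indecomposable principally polarized abelian variety of dimension five.
Let $Z\subseteq A$ be a geometrically non-degenerate subvariety of dimension two such that $\mathcal I_Z(\Theta)$ is a GV-sheaf.
Then, up to sign and translation, $Z$ is the surface $W_2$ in the Jacobian of a smooth curve, or the Fano surface in the intermediate Jacobian of a smooth cubic threefold.
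\end{theorem}

Put $Z:=a(S)$ and $\theta:=[\Theta]$.
Since $\psi_S$ is injective, $Z$ is geometrically non-degenerate.

\begin{proposition}\label{prop:GV}
The morphism $a:S\to Z$ is birational, $\mathcal I_Z(\Theta)$ is a GV-sheaf, and $(A,\Theta)$ is indecomposable.
\end{proposition}

\begin{proof}
Define $\mathcal J\in D^b(A)$ by the exact triangle $\mathcal J\to\OO_A\to Ra_\ast\OO_S$, and put $F:=\Phi(\mathcal J(\Theta))$.
By Proposition \ref{prop:principal}, there is an exact triangle $F\to G^0\to G$.
So $F$ is locally a complex of free modules in degrees $0,\dots,3$, and its only possibly nonzero cohomology sheaves are
\[
\mathcal H^2(F)=G^1\quad\text{and}\quad\mathcal H^3(F)=G^2 .
\]

\textbf{Step 1.} We have $G^1=0$.

\begin{proof}
Since $B=0$, the sheaf $G^1$ is supported in codimension at least two.
As $G^2$ is supported in codimension at least three, $\operatorname{ch}_2(F)$ is the class of the effective codimension two cycle of $G^1$.
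We have $(a^\ast\theta)^2=4C^2=20$.
The coefficient of $m^3$ in (\ref{eq:hilbert}) therefore gives
\[
\operatorname{ch}_2(F)\cdot\frac{\theta^3}{3!}=\left(\frac{\theta^2}{2}-\operatorname{ch}_2(G)\right)\cdot\frac{\theta^3}{3!}=10-10=0 .
\]
So $G^1$ is supported in codimension at least three.
By the acyclicity lemma, if a bounded complex of finite free modules over a regular ring sits in non-negative degrees, and $\mathcal H^i$ is its first nonzero cohomology module, then the associated primes of $\mathcal H^i$ have height at most $i$.
Hence $G^1=0$.
\end{proof}

\textbf{Step 2.} The morphism $a:S\to Z$ is birational and $\mathcal I_Z(\Theta)$ is a GV-sheaf.

\begin{proof}
By step 1, $F=G^2[-3]$.
Mukai's inversion theorem \cite[Thm.\ 2.2]{mukai} gives
\[
(-1)^\ast\left(\mathcal J(\Theta)\right)\cong\Phi(G^2)[2].
\]
The support of $G^2$ has dimension at most two, so the right hand side has no cohomology in positive degrees.
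In particular, $\mathcal H^1(\mathcal J)=0$, which means that $\OO_A\to a_\ast\OO_S$ is surjective.
Hence $a:S\to Z$ is birational, and $\mathcal J=\mathcal I_Z$.
By base change, $H^i(\mathcal I_Z(\Theta)\otimes\alpha)$ can be nonzero only if $i\leq 3$ and $\alpha\in\supp(G^2)$.
This support has codimension at least three.
\end{proof}

\textbf{Step 3.} The pair $(A,\Theta)$ is indecomposable.

\begin{proof}
Consider the set $T:=\{\alpha\in A\mid Z+\alpha\subseteq\Theta\}$, which is the theta dual of $Z$ up to sign.
Since $Z$ is geometrically non-degenerate and $Z+T\subseteq\Theta$, we have $\dim T\leq 2$, see \cite{pareschi-popa} or \cite[Sec.\ 5]{schreieder}.

If $\alpha\notin T$, the section of $t_\alpha^\ast\OO_A(\Theta)$ is nonzero on $S$, and so the composition
\[
H^2(\OO_A)\longrightarrow H^2(\OO_S)\longrightarrow H^2(L_\alpha)
\]
is surjective.
It factors through $H^2(t_\alpha^\ast\OO_A(\Theta))=0$.
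Hence $\supp(G^2)\subseteq T$.
Since $Ra_\ast L$ is supported in dimension two, $\operatorname{ch}_3(G)=0$, and so $\operatorname{ch}_3(F)=-\theta^3/3!$.
As $F=G^2[-3]$, the class $\theta^3/3!$ is a linear combination of classes of two-dimensional components of $T$.

Suppose that $(A,\Theta)=(A_1,\Theta_1)\times(A_2,\Theta_2)$ with $1\leq\dim A_2\leq 2$.
By non-degeneracy, $Z$ surjects onto $A_2$.
Since $Z$ is irreducible, $T$ is then the set of $\alpha$ with $Z+\alpha\subseteq\Theta_1\times A_2$, and so it is invariant under $A_2$.
This implies that $\theta^3$ is pulled back from $A_1$, which is false.
\end{proof}

This proves Proposition \ref{prop:GV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fano}]
By Proposition \ref{prop:GV} and Theorem \ref{thm:cmps}, $S$ is birational to a Fano surface or to the symmetric square of a curve of genus five.
All surfaces involved are minimal of general type, so the birational map is an isomorphism.
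The symmetric square has $K^2=44$, whereas $K_S^2=9n=45$.
Hence $S$ is a Fano surface.
\end{proof}

\section{Applications}\label{sec:applications}

We will use the following computation twice.
Let $S$ be a compact K\"ahler surface for which the cup product $\Lambda^2H^1(S,\Q)\to H^2(S,\Q)$ is an isomorphism.
It is then an isomorphism of Hodge structures.
So $\psi_S$ is an isomorphism, $p_g=\binom q2$ and $h^{1,1}=q^2$.
The signature, the Euler number and $K_S^2$ are therefore
\begin{align}\label{eq:invariants}
\operatorname{sign}(S)=2-q,\qquad e(S)=(q-2)(2q-1),\qquad K_S^2=(q-2)(4q-5).
\end{align}
If $q\geq 3$, then $K_S^2>0$, and so $S$ is projective.
Recall also that a compact complex surface with even first Betti number is K\"ahler, see \cite[Ch.\ IV]{bhpv} for both facts.

\subsection{Surfaces diffeomorphic to a Fano surface}

\begin{proof}[Proof of Corollary \ref{cor:diffeo}]
Let $S$ be a complex surface which is diffeomorphic to a Fano surface $S_0$.
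By \cite{clemens-griffiths}, $b_1(S_0)=10$ and $\Lambda^2H^1(S_0,\Q)\cong H^2(S_0,\Q)$.
The same then holds for $S$.
So $S$ is projective with $q=5$, and $\psi_S$ is an isomorphism.
By (\ref{eq:invariants}), both surfaces have signature $-3$, so the diffeomorphism preserves orientations.

All of $H^2(S,\Q)$ is pulled back from the Albanese variety, so $S$ contains no rational curve.
As $K_S^2=45$, it is minimal of general type.
For such surfaces, $\pm c_1\in H^2(-,\Z)$ is invariant under orientation preserving diffeomorphisms \cite{friedman-morgan}.
Hence $c_1(S)$ is divisible by three, and Theorem \ref{thm:Fano} applies.
\end{proof}

\subsection{Divisibility by other primes}

\begin{proof}[Proof of Theorem \ref{thm:spin}]
Choose a line bundle $L$ with $L^2\cong K_S$.
Then $\chi(L)=\chi(\OO_S)-K_S^2/8$ and $h^2(L_\alpha)=h^0(L_{\alpha^{-1}})$.
For general $\alpha$, we thus have $h^0(L_\alpha)=h^2(L_\alpha)$.
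If $\chi(L)>0$, this number is positive.
Then $L$ is continuously effective, and we obtain a contradiction to Lemma \ref{lem:h2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:primitive}]
We have $K_S\sim pC$ for a prime $p$ and a nef divisor $C$.
The Severi inequality and the assumption on the signature give $24\leq K_S^2<48$, so $p\leq 5$.
Theorem \ref{thm:spin} excludes $p=2$, and Theorem \ref{thm:Fano} deals with $p=3$.

If $p=5$, then $C^2=1$ and $\chi(\OO_S(3C))=3$.
By Serre duality, one of $\OO_S(3C)$ and $\OO_S(2C)$ is continuously effective.
Its moving part $M$ satisfies $0\leq M\cdot\mu^\ast C\leq 3$, hence $M^2\leq 9$ by the Hodge index theorem.
But Lemma \ref{lem:moving} and Proposition \ref{prop:count}(1) give $M^2\geq 10$.
So this case does not occur.
\end{proof}

\subsection{Free abelian fundamental groups}

\begin{corollary}\label{cor:torus}
Let $S$ be a compact K\"ahler surface such that the cup product $\Lambda^2H^1(S,\Z)\to H^2(S,\Z)$ is an isomorphism.
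Then $S$ is a complex torus.
\end{corollary}

\begin{proof}
The group $H^2(S,\Z)$ is torsion-free and generated by classes of square zero.
The intersection form is thus even, and $c_1(S)$ is divisible by two.
If $q\geq 3$, Theorem \ref{thm:spin} contradicts (\ref{eq:invariants}).
If $q\leq 1$, the intersection form is zero, which is impossible on a K\"ahler surface.
So $q=2$, and the unimodularity of the intersection form shows that the Albanese map has degree one.
Since it is bijective on $H^2$, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
Let $S$ be a compact complex surface with $\pi_1(S)\cong\Z^{2g}$.
It is K\"ahler, because $b_1(S)$ is even.
By Hopf's theorem, $H_2(S,\Z)$ surjects onto the free abelian group $H_2(\Z^{2g},\Z)$.
Since $H_1(S,\Z)$ is torsion-free, the cup product $\Lambda^2H^1(S,\Z)\to H^2(S,\Z)$ is the dual map.
It is therefore injective with torsion-free cokernel.
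For $g\geq 3$, the cokernel is nonzero by Corollary \ref{cor:torus}.
Hence
\[
e(S)\geq 2-4g+\binom{2g}{2}+1=(g-1)(2g-3).
\]
The symmetric square of a curve of genus $g$ attains this value.
\end{proof}

\begin{remark}
By (\ref{eq:invariants}), Rokhlin's theorem suffices for Corollary \ref{cor:euler} unless $g\equiv 2\bmod 16$.
It is for those values that Theorem \ref{thm:spin} is needed.
Our argument does not apply to symplectic four-manifolds.
\end{remark}

\end{document}
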